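# THE RANGE OF POSITIVE ASSOCIATION IN THE FRACTIONAL FUZZY POTTS MODEL

Claude

*Autonomous unpublished manuscript*

Kahn and Weininger [*Ann. Probab.* **35** (2007) 2038–2043] proved that fractional fuzzy Potts measures with cluster weight $q\ge1$ are positively associated, and conjectured the same for $q<1$. We show that the conjecture fails for every $q<1$, every edge parameter $p$ and every spin probability $\alpha$. We also extend their theorem to $q<1$ in two settings: on outerplanar graphs, and on arbitrary graphs whose edge parameters sum to at most $q\min\{\alpha,1-\alpha\}/50$ at each vertex. This last bound cannot be replaced by any number larger than $q$.

**1. Introduction.** Let $G=(V,E)$ be a finite graph, possibly with parallel edges. Given $q>0$ and weights $p_e\in(0,1)$, put $w_e=p_e/(1-p_e)$. The *random cluster measure* on $\{0,1\}^E$ is
$$\phi(\eta)\propto q^{k(\eta)}\prod_{e\in E}w_e^{\eta_e},$$
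where $k(\eta)$ counts the components, or *clusters*, of the spanning subgraph of open edges $\{e:\eta_e=1\}$ (see [4]). Sample $\eta$ from $\phi$, and give its clusters independent spins, $1$ with probability $\alpha\in(0,1)$ and $-1$ otherwise. The law $\nu=\nu^G$ of the resulting $\sigma\in\{\pm1\}^V$ is a *fractional fuzzy Potts measure*. It is *positively associated* if $\nu(fg)\ge\nu(f)\nu(g)$ for all increasing $f,g$.

Positive association was established by Häggström [5] when $\alpha q,(1-\alpha)q\ge1$, by Häggström and Schramm (see [6]) when $q=1$, and by Kahn and Weininger [7] for all $q\ge1$. Kahn and Weininger conjectured, tentatively, that no restriction on $q$ is needed. Our first result determines the exact range; its "if" part is their theorem.

THEOREM 1. *Fix $p,\alpha\in(0,1)$ and $q>0$. The fractional fuzzy Potts measure with $p_e\equiv p$ is positively associated on every graph if and only if $q\ge1$. Indeed, if $q<1$, then for each $\varepsilon>0$ there is a simple planar graph with disjoint vertex sets $S,T$ such that*
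$$\nu(\sigma\equiv1\text{ on }S\cup T)<\varepsilon\,\nu(\sigma\equiv1\text{ on }S)\,\nu(\sigma\equiv1\text{ on }T).$$

Any extension to $q<1$ must therefore restrict the weighted graph, and we give two such extensions. Write $d(v)=\sum_{e\ni v}p_e$.

THEOREM 2. *A fractional fuzzy Potts measure with $q<1$ is positively associated if either*

(a) *$G$ is outerplanar, or*

(b) *$d(v)\le q\min\{\alpha,1-\alpha\}/50$ for all vertices $v$ with at most one exception.*

For fixed $\alpha$, the bound in (b) is optimal up to a constant factor, uniformly in $q<1$:

THEOREM 3. *Let $q<1$, $\alpha\in(0,1)$ and $\lambda>q$. There is a simple graph, with constant weights and with $d(v)\le\lambda$ for every $v$, on which $\nu$ is not positively associated.*

The conjecture is also recorded by Steif and Tykesson [10], who give a random partition of four points whose coloring is not positively associated. Recent work on $q<1$ has dealt with edges rather than spins. For example, Bencs, Borbényi and Csikvári [1] proved negative correlation of adjacent edges, as did Purbhoo [8] for random forests. These results are not used here.

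(Two ingredients come from [7]. Our counterexample is built from complete bipartite graphs $K_{2,n}$. Essentially the same graph, credited there to Dilworth and Greene [3], is used in [7] to show that the main lemma of that paper fails as $q\to0$. Also, the induction that completes the proof of Theorem 2 is that of [7]; what we supply are replacements for its main lemma.)

Sections 2–4 prove the three theorems in order, and Section 5 contains some consequences and open questions. From now on $q<1$.

**2. Proof of Theorem 1.** Put $s=q\alpha$ and $r=q(1-\alpha)$. When $G$ has a distinguished *root* $x$, write $\nu^\pm=\nu(\cdot\mid\sigma_x=\pm1)$. The spin $\sigma_x$ is independent of $\eta$. Given $\sigma_x=1$, a compatible pair $(\eta,\sigma)$ has probability proportional to
$$s^{k_+}r^{k_-}\prod_e w_e^{\eta_e},\tag{1}$$
where $k_\pm$ is the number of clusters of spin $\pm1$ that do not contain $x$. Changing the spin of the cluster of $x$ shows that $\nu^+\succeq\nu^-$, where $\succeq$ denotes stochastic domination.

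We first find a slight failure of positive association for $\nu^+$, and then amplify it.

LEMMA 1. *Let $G=K_{2,2m}$ consist of vertices $x,y$ and their $2m$ common neighbors, with $p_e\equiv p$. Let $P_j$ be the $\nu^+$-probability that $j$ specified common neighbors all have spin $1$. Then $P_{2m}<P_m^2$ for all large $m$.*

PROOF. Set $w=p/(1-p)$, $u=q+2w$ and $u_+=s+2w$. Let $Z_j$ be the total weight (1) of the event in question, so that $P_j=Z_j/Z_0$. Call a common neighbor a *bridge* if both its edges are open.

Suppose $\sigma_y=1$. Each specified vertex contributes $u_++w^2$ and each unspecified one contributes $u+w^2$, the term $w^2$ corresponding to a bridge. The cluster of $y$ contributes a further factor $s$ exactly when there is no bridge.

If instead $\sigma_y=-1$, there is no bridge and the cluster of $y$ contributes $r$. Specified and unspecified vertices then contribute $s+w$ and $u$, respectively. Hence
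$$Z_j=(u_++w^2)^j(u+w^2)^{2m-j}-(1-s)u_+^ju^{2m-j}+r(s+w)^ju^{2m-j}.$$

Write this as $Z_j=(u_++w^2)^j(u+w^2)^{2m-j}\zeta_j$, where
$$\zeta_j=1-\delta\,[(1-s)a^j-rb^j],$$
$$\delta=\Big(\frac u{u+w^2}\Big)^{2m},\qquad a=\frac{u_+(u+w^2)}{u(u_++w^2)},\qquad b=\frac{s+w}{u_+}\,a.$$
Since $u_+<u$, we have $0<b<a<1$, and $a$ does not depend on $m$. Also $1-s-r=1-q>0$. It follows that
$$\zeta_0=1-(1-q)\delta,\qquad \zeta_{2m}\le1,\qquad \zeta_m\ge1-\delta a^m>0.$$
As soon as $2a^m<1-q$, we get
$$\zeta_0\zeta_{2m}\le1-(1-q)\delta<1-2\delta a^m\le\zeta_m^2 .$$
Thus $P_{2m}/P_m^2=\zeta_0\zeta_{2m}/\zeta_m^2<1$. $\square$

PROOF OF THEOREM 1. Fix $m$ as in Lemma 1, and form $G$ from $N$ copies of $K_{2,2m}$ by identifying their roots. In each copy, put $m$ of the common neighbors in $S$ and the other $m$ in $T$.

The weight (1) factors over the copies, so they are independent under $\nu^+$. Each of the events $\{\sigma\equiv1\text{ on }S\}$ and $\{\sigma\equiv1\text{ on }T\}$ therefore has $\nu$-probability at least $\alpha P_m^N$. Since $\nu^+\succeq\nu$, their intersection has $\nu$-probability at most $P_{2m}^N$. The ratio in question is thus at most $\alpha^{-2}(P_{2m}/P_m^2)^N$, which tends to $0$ as $N\to\infty$. $\square$

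**3. Proof of Theorem 2.** Loops do not affect $\nu$ and may be discarded. Call an edge $e=xy$ at the root *good* if
$$\nu^+(\cdot\mid\eta_e=1)\succeq\nu^+(\cdot\mid\eta_e=0).$$
The two sides are the measures $\nu^+$ of $G/e$ and $G-e$. So $e$ is good when, in $G-e$, identifying $y$ with $x$ increases $\nu^+$ stochastically. We find a good edge under each of our two hypotheses.

LEMMA 2. *If $G$ is outerplanar and $x$ is not isolated, then some edge at $x$ is good.*

PROOF. List the vertices as $x=v_0,v_1,\dots,v_n$ so that no two edges cross, meaning that there are no edges $v_iv_k$, $v_jv_l$ with $i<j<k<l$. Let $y=v_k$ be the last neighbor of $x$. No edge $v_iv_j$ has $i<k<j$, so we may reverse the segment $v_k,\dots,v_n$ without creating a crossing. We may thus assume $y=v_n$. Let $e$ be an edge $xy$, and let $H=G-e$.

By continuity in the weights, we may also assume that consecutive vertices are adjacent in $H$. Call an ordered graph with at least two vertices a *network* if it has this property and has no crossings. Its first and last vertices are its *terminals*, again denoted $x,y$.

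For a network and signs $i,j$, define finite measures $C^i$ and $D^{ij}$ on spin configurations as follows. Give a compatible pair $(\eta,\sigma)$ the weight (1), now counting only clusters that contain neither terminal.

- For $C^i$, sum over pairs in which the terminals are connected and have spin $i$.
- For $D^{ij}$, sum over pairs in which they are not connected and $(\sigma_x,\sigma_y)=(i,j)$.

The total masses $|C^i|$ and $|D^{ij}|$ are positive and do not depend on the signs. Put
$$F^i=C^i+sD^{i+}+rD^{i-},\qquad W=C^++D^{++}.$$
Up to normalization, $F^+$ is $\nu^+$, and $W$ is $\nu^+$ after the terminals have been identified.

For finite measures, $\succeq$ will refer to their normalizations. Changing the spins of the terminal clusters shows that $D^{ij}$ is stochastically increasing in $i$ and $j$. We prove, for all networks and all $\alpha$, that
$$C^+\succeq D^{++}\qquad\text{and}\qquad W\succeq F^+.\tag{2}$$
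The second relation gives the lemma. The first, applied with $1-\alpha$ and with all spins reversed, also gives $D^{--}\succeq C^-$.

With two vertices, (2) is clear, since $C^+$ and $W$ are concentrated on the largest configuration. For larger networks we use induction on the number of edges.

Adding an edge $xy$ with $w_e=w$ leaves $D^{++}$ unchanged and replaces $C^+$, $W$, $F^+$ by
$$C^++wW,\qquad (1+w)W,\qquad F^++wW.$$
This preserves (2), so suppose there is no edge $xy$. Then the last neighbor $z$ of $x$ splits the network into smaller networks $H_1$, from $x$ to $z$, and $H_2$, from $z$ to $y$.

Regard a spin configuration as a pair of configurations on $H_1$ and $H_2$. An increasing function extends to all such pairs by ignoring the second copy of $\sigma_z$. Let
$$P=C_1^++sD_1^{++},\qquad Q=rD_1^{+-},$$
so that $P+Q=F_1^+$. Writing product measures by juxtaposition, we have
$$C^+=C_1^+C_2^+,\qquad D^{++}=D_1^{++}C_2^++PD_2^{++}+QD_2^{-+},\qquad F^+=PF_2^++QF_2^-.$$
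By induction, $C_1^+C_2^+$ dominates each summand of $D^{++}$. This proves the first relation in (2).

For the second, let $t=|W_1|/|F_1^+|$. Since $q<1$, we have $t\ge1$. In
$$W=W_1C_2^++PD_2^{++}+QD_2^{-+},$$
replace $W_1$ by $t(P+Q)$, which has the same mass and, by induction, is dominated by $W_1$. This gives
$$W\succeq P\,(tC_2^++D_2^{++})+Q\,(tC_2^++D_2^{-+}).$$
The two measures in parentheses have equal masses, as do $F_2^+$ and $F_2^-$. It is therefore enough to compare the right side with $PF_2^++QF_2^-$ term by term. By induction and $t\ge1$,
$$tC_2^++D_2^{++}\succeq W_2\succeq F_2^+,\qquad tC_2^++D_2^{-+}\succeq D_2^{-+}\succeq F_2^-.$$
The last step uses $D_2^{-+}\succeq D_2^{--}\succeq C_2^-$. $\square$

LEMMA 3. *Let $\kappa=\min\{\alpha,1-\alpha\}$. If $d(v)\le q\kappa/50$ for all $v\ne x$, then every edge at $x$ is good.*

PROOF. Put $\beta_e=w_e/q$, $K=2/\kappa\ge4$ and $\gamma=1/20$. For $v\ne x$, the hypothesis gives $\sum_{e\ni v}\beta_e\le\kappa/49$, whence
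$$\prod_{e\ni v}(1+K\beta_e)\le \exp(2/49)\le1+\gamma.\tag{3}$$
We identify an edge configuration with its set of open edges, and write $\beta^\eta=\prod_{e\in\eta}\beta_e$.

We will control the effect of arbitrary identifications of vertices. For a partition $\pi$ of $V$, let $G/\pi$ be obtained by identifying the vertices within each block and keeping all edges, including new loops. Let $\rho(\pi)$ be $|V|$ minus the number of blocks. Let $N(\pi)$ be the set of vertices other than $x$ that lie in nonsingleton blocks. Write $0$ for the partition into singletons, and $[y]$ for the partition that merges only $x$ and $y$ (so $[x]=0$).

Define
$$Z_\pi(f)=\sum_{\eta\subseteq E}\beta^\eta q^{c_\pi(\eta)}\,\mathbf E_\pi[f\mid\eta].$$
Here $c_\pi(\eta)$ is the cycle rank of $\eta$ in $G/\pi$ (edges minus vertices plus clusters). The expectation is over the spins of the clusters in $G/\pi$, with the root's spin fixed at $1$. Thus $Z_\pi(f)/Z_\pi(1)$ is the mean of $f$ under the measure $\nu^+$ of $G/\pi$.

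The identifications lower the number of clusters by at most $\rho(\pi)$. So $c_\pi\ge c_0$, and the conditional probability of any spin configuration grows by a factor of at most $\kappa^{-\rho(\pi)}$. Therefore
$$Z_\pi(1)\le Z_0(1),\qquad Z_\pi(h)\le K^{\rho(\pi)}Z_0(h)\quad\text{for }h\ge0.\tag{4}$$

For increasing $f$, let
$$L(\pi)=\frac{Z_\pi\big(f-\nu^+(f)\big)}{Z_0(1)},\qquad \ell_y=L([y]).$$
We claim that, for all $y$ and $\pi$,
$$\ell_y\ge0,\tag{5}$$
$$|L(\pi)|\le K^{\rho(\pi)}\sum_{z\in N(\pi)}\ell_z.\tag{6}$$
Applied to $G-e$, (5) gives the lemma. We prove (5) and (6) together by induction on $|V|$; there is nothing to prove when $V=\{x\}$. A loop of $G$ multiplies every $Z_\pi$ by the same constant, so we may assume $G$ has none.

*Removing a vertex.* Fix $y\ne x$, and let $f_\pm$ be $f$ with $\sigma_y$ set to $\pm1$. Then
$$f=g+(\mathbf 1_{\{\sigma_y=1\}}-\alpha)h,\qquad g=\alpha f_++(1-\alpha)f_-,\qquad h=f_+-f_-,$$
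where $g$ is increasing and $h\ge0$. Primes will refer to the graph $G-y$ and the function $g$. Subtracting a constant from $f$, assume $Z_0'(g)=0$.

For an edge $e=yz$ write $\ell'_e=\ell'_z$, and set
$$I=\frac{Z'_0(h)}{Z'_0(1)},\qquad U=\sum_{e\ni y}\beta_e\ell'_e,\qquad M=U+(1-\alpha)I.$$
These quantities are nonnegative, and $M\ge U+I/K$.

For a set $T$ of edges at $y$, let $\pi_T$ be the partition of $V\setminus\{y\}$ obtained by merging the blocks of $\pi$ joined by $T$ and then deleting $y$. Sorting configurations by their open edges at $y$ gives
$$Y(\pi):=\frac{Z_\pi(f)}{Z'_0(1)}=\sum_T\beta^Tq^{c_\pi(T)}\big[L'(\pi_T)+R(\pi,T)\big],\tag{7}$$
where $R(\pi,T)$ is the contribution of $(\mathbf 1_{\{\sigma_y=1\}}-\alpha)h$.

If $y\notin N(\pi)$ and $T=\varnothing$, then $y$ has an independent spin and $R(\pi,T)=0$. In every other case $y$ is merged with some vertex $v\ne y$, and
$$R(\pi,T)=\frac{Z'_{\pi_T}\big((\mathbf 1_{\{\sigma_v=1\}}-\alpha)h\big)}{Z_0'(1)},\qquad \rho(\pi_T)\le\rho(\pi)+|T|-1.$$
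In these cases, (4) and the inductive hypothesis give
$$|R(\pi,T)|\le K^{\rho(\pi)+|T|-1}I,\qquad |L'(\pi_T)|\le K^{\rho(\pi)+|T|-1}\Big(\sum_{z\in N(\pi)\setminus\{y\}}\ell'_z+\sum_{e\in T}\ell'_e\Big).\tag{8}$$
To sum these bounds we use two consequences of (3):
$$\sum_{T\ne\varnothing}\beta^TK^{|T|}\le\gamma,\qquad \sum_{|T|\ge2}\beta^TK^{|T|-1}\sum_{e\in T}\ell'_e\le\gamma U.\tag{9}$$

For $\pi=0$ we have $L'(\pi_T)=0$ whenever $|T|\le1$, so (7)–(9) give $|Y(0)|\le\gamma U+\gamma I/K\le\gamma M$. Now define
$$\Lambda(\pi)=\frac{Z_0(1)}{Z'_0(1)}L(\pi)=Y(\pi)-\frac{Z_\pi(1)}{Z_0(1)}Y(0),\qquad \Lambda_z=\Lambda([z]).$$
It suffices to prove (5) and (6) for this positive multiple of $L$. By (4),
$$|\Lambda(\pi)-Y(\pi)|\le\gamma M.\tag{10}$$

*Proof of (5).* Take $\pi=[y]$ in (7). Each $\pi_T$ merges a set of vertices with the root. Merging them one at a time preserves the degree hypothesis, so the inductive hypothesis (5) gives $L'(\pi_T)\ge0$. Also $R(\pi,T)\ge0$, because $\sigma_y=1$.

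The term $T=\varnothing$ equals $(1-\alpha)I$. The term $T=\{e\}$ is at least $\beta_e\ell'_e$, since either $c_\pi(T)=0$, or $e$ joins $y$ to $x$ and $\ell'_e=0$. Hence $Y([y])\ge M$, and
$$\Lambda_y\ge(1-\gamma)M\ge0.\tag{11}$$
As $y$ was arbitrary, (5) follows.

*Proof of (6).* If $|N(\pi)|\le1$, then $\pi$ has the form $[z]$ and (6) follows from (5). So assume $|N(\pi)|\ge2$, and choose the vertex $y$ above to minimize $\ell_y$ over $N(\pi)$.

Let $z\in N(\pi)\setminus\{y\}$. In the expansion (7) of $Y([z])$, the term $T=\varnothing$ is $\ell'_z$, and $L'([z]_T)=\ell'_z\ge0$ when $|T|=1$. Bounding everything else by (8) and (9), we get
$$Y([z])\ge(1-\gamma)\ell'_z-K\gamma U-\gamma I\ge(1-\gamma)\ell'_z-K\gamma M.$$
Together with (10), (11) and $\Lambda_y\le\Lambda_z$, this yields
$$\ell'_z\le\frac{\Lambda_z+(K+1)\gamma M}{1-\gamma}\le\frac{1+K\gamma}{(1-\gamma)^2}\,\Lambda_z.\tag{12}$$

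Since $y\in N(\pi)$, the bounds (8) apply to every term of $Y(\pi)$. From (7)–(10),
$$|\Lambda(\pi)|\le K^{\rho(\pi)}\Big[\frac{1+\gamma}K\sum_{z\in N(\pi)\setminus\{y\}}\ell'_z+(1+2\gamma)M\Big].$$
Put $\Sigma=\sum_{z\in N(\pi)}\Lambda_z$. The choice of $y$ gives $\Lambda_y\le\Sigma/2$. By (11) and (12), the expression in brackets is at most
$$\Big[\frac{(1+\gamma)(1/K+\gamma)}{(1-\gamma)^2}+\frac{1+2\gamma}{2(1-\gamma)}\Big]\Sigma\le(0.35+0.58)\,\Sigma\le\Sigma.$$
This proves (6). $\square$

PROOF OF THEOREM 2. We follow [7]. If $\mu_1\succeq\mu_0$ are positively associated, then so is any mixture $\mu=t\mu_1+(1-t)\mu_0$, because
$$\operatorname{Cov}_\mu(f,g)=t\operatorname{Cov}_{\mu_1}(f,g)+(1-t)\operatorname{Cov}_{\mu_0}(f,g)+t(1-t)\big(\mu_1(f)-\mu_0(f)\big)\big(\mu_1(g)-\mu_0(g)\big).$$

Choose a root $x$, taking the exceptional vertex in case (b) if there is one. We show by induction on $|V|+|E|$ that $\nu^+$, $\nu^-$ and $\nu$ are positively associated. It is enough to treat $\nu^+$. Indeed, the hypotheses are symmetric under $\alpha\mapsto1-\alpha$, which takes care of $\nu^-$, and $\nu$ is a mixture of $\nu^+\succeq\nu^-$.

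If $x$ is isolated, then $\nu^+$ is $\nu^{G-x}$ together with one fixed spin, and induction applies unless $V=\{x\}$, when there is nothing to prove. Otherwise, Lemma 2 or Lemma 3 supplies a good edge $e$. Both $G-e$ and $G/e$, the latter rooted at the merged vertex, inherit the hypothesis. So $\nu^+$ is a mixture of two positively associated measures, one of which dominates the other. $\square$

**4. Proof of Theorem 3.** We simulate the vertices of a counterexample by large supercritical cliques. For this we need the following result of Bollobás, Grimmett and Janson [2] (see also [4], Chapter 10). Here "w.h.p." means with probability tending to $1$ as $n\to\infty$.

LEMMA 4. *Let $0<q\le2$ and $\lambda'>q$. There is $\theta>0$ such that, for the random cluster measure on $K_n$ with $p=\lambda'/n$, w.h.p. the largest cluster has $(\theta+o(1))n$ vertices and every other cluster has $o(n)$ vertices.*

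PROOF OF THEOREM 3. Fix $\lambda'\in(q,\lambda)$ and the corresponding $\theta$, and define $t$ by $\exp(-\lambda'\theta^2t)=1/2$. By Theorem 1, there is a simple graph $H$ for which $\nu^H$, with all weights $1/2$, is not positively associated.

Form $G_n$ by replacing each vertex $v$ of $H$ with a clique $Q_v$ on $n$ vertices. Replace each edge $uv$ with $\lfloor tn\rfloor$ edges between $Q_u$ and $Q_v$, called *links*, that form a simple bipartite graph of maximum degree at most $\lceil t\rceil$. Give every edge weight $p=\lambda'/n$, and put $w=p/(1-p)$. All weighted degrees tend to $\lambda'$, so they are below $\lambda$ for large $n$.

Let $\xi$ be the configuration inside the cliques. Summing over the links multiplies the weight of $\xi$ by a factor between $1$ and $(1+w/q)^{O(n)}=O(1)$. The law of $\xi$ therefore has bounded density with respect to the product of the random cluster measures on the cliques. Consequently, w.h.p.:

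(i) each $Q_v$ contains a *giant* $\xi$-cluster $\Gamma_v$ of size $(\theta+o(1))n$, and all other $\xi$-clusters, called *small*, have size $o(n)$;

(ii) for each edge $uv$ of $H$, there are $(\theta^2t+o(1))n$ links between $\Gamma_u$ and $\Gamma_v$.

For (ii), note that under the product measure the giants are independent uniform subsets given their sizes. All but $O(n)$ pairs of links are vertex-disjoint, so Chebyshev's inequality applies.

Condition on such a $\xi$. Given all other edges, a link is open with probability at most $w/q=O(1/n)$. So the expected number of open links is $O(1)$. The expected number of pairs of open links meeting a common small cluster is
$$O\Big(n^{-2}\sum_{C\text{ small}}|C|^2\Big)=o(1).$$

Now condition also on all links that do not join two giants. W.h.p. no small cluster meets two open links, and then these links create no connection between distinct giants. The remaining links carry a random cluster measure on $H$ with each edge replaced by $(\theta^2t+o(1))n$ parallel edges of weight $p$. For the partition into clusters, $m$ such parallel edges act as a single edge of weight $1-(1-p)^m$, and this tends to $1/2$. So the spins of the giants converge in law to $\nu^H$.

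W.h.p. the small clusters of $Q_v$ that meet no open link cover $(1-\theta+o(1))n$ vertices, and these clusters receive independent spins. By Chebyshev's inequality, the proportion of vertices of $Q_v$ with spin $1$ is w.h.p.
$$\alpha(1-\theta)+\theta\,\mathbf 1_{\{\Gamma_v\text{ has spin }1\}}+o(1).$$
Let $\tau_v=1$ if this proportion exceeds $\alpha$, and $\tau_v=-1$ otherwise. Then $\tau_v$ is w.h.p. the spin of $\Gamma_v$, so $\tau$ converges in law to $\nu^H$.

The vector $\tau$ is an increasing function of $\sigma$, and positive association is preserved by increasing maps and by limits. Hence $\nu^{G_n}$ is not positively associated for large $n$. $\square$

**5. Questions for further investigation.**

**A.** Let $\lambda^*(q,\alpha)$ be the supremum of those $\lambda$ for which $\max_vd(v)\le\lambda$ guarantees positive association. It is infinite for $q\ge1$ by [7], while for $q<1$ we have shown
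$$q\min\{\alpha,1-\alpha\}/50\le\lambda^*(q,\alpha)\le q.$$
We do not know its value, nor whether $\lambda^*\ge cq$ for an absolute constant $c>0$.

**B.** Theorem 2(b) covers every finite subgraph of $\mathbb Z^d$ when $p\le q\min\{\alpha,1-\alpha\}/(100d)$. In contrast, *for all $p$ close enough to $1$, positive association fails on some finite subgraph of $\mathbb Z^2$ with $p_e\equiv p$.*

To see this, take a planar counterexample $H$ from Theorem 1 whose common value of $w_e$ is $w'=q/(\exp(q)-1)$. Being planar, $H$ arises from a finite subgraph of $\mathbb Z^2$ by contracting edges. Dilate this subgraph by $n=\lfloor1/(1-p)\rfloor$, so that its edges become paths. Widen each path that is to be contracted into a ladder, by adding a row of unit squares along one side.

Given the other edges, an edge is closed with probability at most $1-p$. So, with probability tending to $1$ as $p\to1$, no square of a ladder has two closed edges, and the first and last edges of the unwidened paths are open. Conditioning on such a state of these edges leaves the random cluster measure on $H$ with each edge subdivided into $n-2$ edges.

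By the series law, each such path acts as one edge with parameter $w''$, where
$$1+q/w''=\big(1+q(1-p)/p\big)^{n-2}\to\exp(q).$$
Thus $w''\to w'$, and $\nu^H$ is a limit of marginals of these measures, which proves the assertion.

Can positive association fail on a full box in $\mathbb Z^d$ with constant weights?

**C.** Fix $q<1$ and $\alpha$, and consider the graphs on which $\nu$ is positively associated for all weights. This class is closed under taking minors, as one sees by letting weights tend to $0$ or $1$. It contains the outerplanar graphs by Theorem 2. It omits a planar graph by Theorem 1, and so has bounded tree-width by the theorem of Robertson and Seymour [9]. It would be interesting to determine its excluded minors.
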